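\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcounter{paraga}[section]
\newcommand{\paraga}{\medskip\stepcounter{paraga}\noindent{\bf\arabic{paraga}.}\ }

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\def\A{{\mathbb A}}\def\R{{\mathbb R}}\def\T{{\mathbb T}}\def\Z{{\mathbb Z}}
\def\jC{{\mathscr C}}\def\hc{\widehat{\mathscr C}}
\def\Sig{\Sigma}\def\hS{\widehat\Sigma}
\def\ph{\varphi}\def\de{\delta}\def\eps{\varepsilon}
\def\Ga{\Gamma}\def\Om{\Omega}\def\Th{\Theta}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[Diffusing orbits with arbitrary inner dynamics]{Diffusing orbits along chains of cylinders with arbitrary inner dynamics}
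\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gidea and Marco proved that orbits drift along a chain of invariant cylinders when the return maps are tilt maps with no rational invariant circle and with minimal boundaries, and every essential invariant circle is split by a locally defined homoclinic map. We prove a diffusion theorem with no condition on the return maps, in any number $n\geq3$ of degrees of freedom. The objects to be split are the \emph{walls}, that is, the frontiers of invariant annular domains. For tilt maps the walls are the invariant circles, so the theorem of Gidea and Marco holds without its assumptions on rotation numbers and minimality.

Our splitting condition is necessary and sufficient for pseudo-orbits to reach each wall from every essential open set below it. Walls cannot be replaced with circles: we construct a smooth Hamiltonian which satisfies all the assumptions of Gidea and Marco except the tilt condition, and has no diffusing orbit.
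\end{abstract}

\maketitle

\section{Introduction and main results}

\paraga A standard way to produce Arnold diffusion for a Hamiltonian system on $\A^n=\T^n\times\R^n$ is to find, inside an energy level, a chain of $3$-dimensional invariant cylinders with homoclinic and heteroclinic connections, and then to travel along it. A global section of such a cylinder is an annulus, on which two kinds of maps act. The return map $\ph$ describes the inner dynamics. The homoclinic maps $\psi_i$, which come from the scattering maps of \cite{DLS}, describe the homoclinic excursions, and are in general defined on small open sets only. We look for conditions on these maps which force drift in a given system.

\paraga For $n=3$, Gidea and Marco \cite[Theorem 1]{GM} obtain a \emph{$\de$-admissible} orbit, that is, an orbit passing $\de$-close to every essential invariant torus of the chain. Their cylinders are \emph{tame}, which is weaker than normally hyperbolic. Besides a condition linking consecutive cylinders, they assume the following on each section.
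\begin{itemize}
\item[(a)] $\ph$ is a \emph{tilt map}, for instance a composition of positive twist maps.
\item[(b)] $\ph$ is \emph{good}: all its essential invariant circles have irrational rotation numbers, and the boundary circles are minimal and are limits of minimal circles.
\item[(c)] Every essential invariant circle $\Ga$ has a \emph{splitting arc}. This is an arc starting on $\Ga$ which, apart from its initial point, lies below $\Ga$ and is sent into $\Ga$ by some $\psi_i$.
\item[(d)] The family $(\psi_i)$ is \emph{$\de$-bounded}: a point which jumps over an invariant circle starts $\de$-close to it.
\end{itemize}
They observe that (d) is not restrictive. Conditions (a) and (b) are real restrictions. For instance, (b) excludes integrable twist maps, hence the inner dynamics of Arnold's example \cite{Ar}. Our aim is to remove both.

\paraga A \emph{wall} is the frontier $Z$ of a $\ph$-invariant open annulus $Z^-$ containing the lower boundary of the (slightly enlarged) section. It need not be a curve. We say that $Z$ is \emph{split} when the closure of the set of points which can be sent to $Z$ by the maps $\ph^{\pm1},\psi_i$ contains a continuum meeting both $Z$ and $Z^-$. A splitting arc is the simplest such continuum.

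The walls which our orbits visit are called \emph{guides}. For a tilt map, all walls are guides. For any other map, the guides are the walls with irrational prime end rotation number. A \emph{$\de$-chain} is a finite family of tame cylinders $\jC_k$ with sections $\Sig_k$, subject only to a weak form of the linking condition of \cite{GM}. Precise definitions are in Section~\ref{sec:setting}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $H$ be a $C^2$ Hamiltonian on $\A^n$, $n\geq3$, let ${\bf e}$ be a regular value such that the flow is complete on $H^{-1}({\bf e})$, and fix $\de>0$. Let $(\jC_k)_{1\leq k\leq k_*}$ be a $\de$-chain in $H^{-1}({\bf e})$ all of whose walls are split. Then some orbit passes $\de$-close to the lower boundary of $\jC_1$, then to every guide contained in $\Sig_1,\dots,\Sig_{k_*}$, and finally to the upper boundary of $\jC_{k_*}$.
\end{thm}

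By Birkhoff's theorem the walls of a tilt map are circles, which yields:

\begin{cor}\label{cor:tilt}
Every $\de$-chain satisfying {\rm(a)} and {\rm(c)} has a $\de$-admissible orbit.
\end{cor}

This contains \cite[Theorem 1]{GM}, and allows circles of periodic points, separatrices, and invariant circles which meet one another. Moreover, our homoclinic maps need not be differentiable or measure preserving.

\paraga One would like to delete (a) from Corollary~\ref{cor:tilt} and still test circles only. This is impossible, even if (b) is kept.

\begin{thm}\label{thm:example}
For every $\de\in\,]0,1/2[$ there is a $C^\infty$ Hamiltonian on $\A^3$ with a normally hyperbolic cylinder, in a regular level with complete flow, such that {\rm(b)}, {\rm(c)} and {\rm(d)} hold and no orbit meets the $\de$-neighborhoods of both boundary tori.
\end{thm}

Two more results clarify our hypothesis. {\bf Theorem~\ref{thm:criterion}} shows that it is exact at the level of pseudo-orbits: all walls are split if and only if each wall can be reached from every essential open set below it. {\bf Theorem~\ref{thm:lobes}} shows that it is enough to test the \emph{irreducible} walls, if arcs are replaced with lobes. In particular, when the irreducible walls are circles, it suffices that each of them have a splitting arc with both ends on it. No twist or rotation condition is then needed.

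\paraga Let us compare with earlier work. For twist maps and \emph{globally} defined homoclinic maps, the obstructions to drift are the common invariant circles; see Moeckel \cite{Mo}, Le Calvez \cite{LC}, and Gelfreich and Turaev \cite{GT}. Koropecki and Nassiri \cite{KN} removed the twist for generic pairs of globally defined maps, using invariant frontiers in place of circles. Gidea, de la Llave and Seara \cite{GLS} need only recurrence of the inner dynamics, but they start from a given pseudo-orbit of the scattering maps. Genericity theorems, such as the one in the recent preprint \cite{Gu} on analytic systems without convexity, concern typical systems rather than a prescribed one. For locally defined maps and a prescribed system, the closest results we know are \cite{GR} and \cite{GM} (see also \cite{Mar}), which require twist or tilt.

\paraga Like \cite{Mo,GM}, we study the open set $U$ reached by pseudo-orbits. In those papers the obstruction is extracted from the closure of $U$, and conditions (a) and (b) serve in \cite{GM} to bring $U$ onto a splitting arc. We use instead a connected component of the complement of $U$. A splitting arc missed by $U$ is absorbed by that component, which gives a contradiction with no information on $\ph$. To visit all the guides, we then show that the process can be restarted from any neighborhood of any point of a guide. The shadowing step combines the $\lambda$-lemma with Poincar\'e recurrence, as in \cite{GLS,GM}.

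\paraga The results have the following limits. The necessity statement concerns pseudo-orbits, and true orbits may drift for other reasons. Without tilt, the orbit is not claimed to approach the rational walls. We do not know whether arcs can replace lobes in the irrational case of Theorem~\ref{thm:lobes}. We give no estimate of the drift time.

\paraga Section~\ref{sec:setting} contains the definitions, and Section~\ref{sec:pseudo} the two-dimensional arguments. Theorem~\ref{thm:main} and Corollary~\ref{cor:tilt} are proved in Section~\ref{sec:shadow}, and Theorem~\ref{thm:example} in Section~\ref{sec:example}. Appendix~\ref{app:tilt} proves the form of Birkhoff's theorem that we need.

\section{The setting: chains of cylinders and their walls}\label{sec:setting}

We write $M=H^{-1}({\bf e})$, $\Phi^t$ for the flow on $M$, $d$ for the usual distance of $\A^n$, and $B$ for the open unit ball of $\R^{n-2}$.

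\subsection{Tame cylinders and sections}
A \emph{cylinder} is an invariant $C^1$ submanifold of $M$ diffeomorphic to $\T^2\times[0,1]$. For $n=3$, the following conditions are a part of \cite[Definition 2]{GM}.

\begin{Def}
A cylinder $\jC$ is \emph{tame} when it lies in the interior of a cylinder $\hc$, its \emph{continuation}, with the following properties.
\begin{itemize}
\item[(T1)] $\hc$ has a finite invariant Borel measure, positive on nonempty open sets.
\item[(T2)] There are $C^1$ embeddings $J^\pm:\hc\times B\to M$, with $J^\pm(x,0)=x$, such that, setting
\[
J_s^\pm(x,u)=\Phi^{\mp s}J^\pm(\Phi^{\pm s}x,u),\qquad W^\pm(x)=\bigcup_{s\geq0}J_s^\pm(\{x\}\times B),
\]
one has $\Phi^tW^\pm(x)=W^\pm(\Phi^tx)$, and $d(\Phi^t\xi,\Phi^tx)\to0$ as $t\to\pm\infty$ for $\xi\in W^\pm(x)$.
\item[(T3)] If a $C^1$ disc $\Delta\subset M$ of dimension $n-2$ is transverse to the image of $J_s^+$ at $J_s^+(x,u)$, then for large $t$ there are continuous maps $\ell_t:B\to\Phi^t(\Delta)$ whose uniform distance to $J^-(\Phi^tx,\cdot)$ tends to $0$ as $t\to+\infty$.
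\end{itemize}
\end{Def}

We always assume that $\hc$ has a global section $\hS$, identified by a $C^1$ diffeomorphism with $\T\times[\hat a,\hat b]$, such that $\Sig=\hS\cap\jC=\T\times[a,b]$ with $\hat a<a<b<\hat b$. We set $\Ga(c)=\T\times\{c\}$ and call $\Ga(\hat a)$ the \emph{bottom} and $\Ga(\hat b)$ the \emph{top}. The return map $\ph$ of $\hS$ preserves the orientation and each boundary circle, so it is isotopic to the identity. By (T1) it is \emph{area-preserving}, meaning that it preserves a finite measure which is positive on nonempty open sets. As in \cite{GM}, condition (a) refers to $\hS$, and condition (c) to the circles in $\inte\hS$.

\subsection{Connecting maps}
Let $\jC,\jC'$ be tame cylinders, possibly equal, and let $x\in\inte\hc$, $y\in\inte\hc'$. We write $x\rightsquigarrow y$ when there are $s\geq0$ and a closed ball $B'\subset B$ with the following property: for each neighborhood $O$ of $y$ in $\hc'$, the image of any continuous map $B'\to M$ close enough to $J_s^-(x,\cdot)$ meets $W^+(O)=\bigcup_{y'\in O}W^+(y')$. Transverse intersections persist under $C^0$ perturbations. So $x\rightsquigarrow y$ whenever $W^-(x)$ meets $W^+(\hc')$ transversely at a point of $W^+(y)$.

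\begin{Def}
A \emph{connecting map} is a homeomorphism $\psi$ from an open subset of $\inte\hS$ onto an open subset of $\inte\hS'$ such that, for each $x\in\Dom\psi$, some pair $(\Phi^tx,\psi(x))$ is a limit of pairs $(x_j,y_j)$ with $x_j\rightsquigarrow y_j$. When $\hc$ and $\hc'$ are parts of one tame cylinder, we also allow $\psi(x)=\Phi^tx$.
\end{Def}

The homoclinic and heteroclinic maps of \cite{GM} are connecting maps, since the underlying scattering maps are continuous and come from transverse intersections on a dense set. So are the transition maps of \cite{GM}. We fix on each cylinder a family $(\psi_i)$ of \emph{homoclinic maps}, that is, connecting maps from $\hS$ to itself. We write $\psi(U)$ for $\psi(U\cap\Dom\psi)$.

A \emph{pseudo-orbit} is a finite sequence obtained by applying $\ph$, $\ph^{-1}$ and the $\psi_i$ in any order. An open set $U\subset\hS$ is \emph{saturated} when $\ph(U)=U$ and $\psi_i(U)\subset U$ for all $i$. For $Z\subset\hS$, let $P(Z)$ be the closure of the set of initial points of pseudo-orbits ending in $Z$. Since our maps are open, $\hS\setminus P(Z)$ is the largest saturated open set disjoint from $Z$.

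\subsection{Walls and guides}
Topological notions are relative to $\hS$, and ``invariant'' refers to $\ph$.

\begin{Def}
A \emph{lower domain} is a connected invariant open set $D$ which contains the bottom, whose complement is connected, and whose closure misses the top. Its frontier $Z$ is a \emph{wall}, and we write $D=Z^-$. The wall is \emph{split} when $P(Z)$ contains a continuum which meets both $Z$ and $Z^-$.
\end{Def}

An essential invariant circle in $\inte\hS$ is a wall, and it is split if it has a splitting arc. We write $Z'<Z$ when $Z'\subset Z^-$. In that case the connected set $\hS\setminus Z^-$ contains the top and misses $Z'$, so $\cl Z'^-\subset Z^-$. Hence $<$ is a strict partial order on walls.

We use the following part of Carath\'eodory's theory; see \cite{Ma82} and \cite[Chapter 2]{Po}. Adding the circle of prime ends to $Z^-$ yields a closed annulus, to which $\ph$ extends as a homeomorphism. Every \emph{ray}, that is, every path $[0,1[\,\to Z^-$ converging to a point of $Z$, converges to a prime end in this annulus. We call $Z$ \emph{irrational} when the rotation number on the circle of prime ends is irrational.

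\begin{Def}
If $\ph$ is a tilt map (see Appendix~\ref{app:tilt}), every wall is a \emph{guide}. Otherwise, the guides are the irrational walls.
\end{Def}

\subsection{Chains}
Neighborhoods inside a section are taken for the induced path distance.

\begin{Def}\label{def:chain}
A \emph{$\de$-chain} is a family $(\jC_k)_{1\leq k\leq k_*}$ of tame cylinders, with sections and homoclinic maps, together with connecting maps $\psi_{k\to k+1}$ from $\hS_k$ to $\hS_{k+1}$ for $k<k_*$. We require that, for every invariant open set $O\subset\hS_k$ meeting $\Ga(b_k)$, the set $\psi_{k\to k+1}(O)$ meet a guide contained in $\Sig_{k+1}$ and in the $\de$-neighborhood of $\Ga(a_{k+1})$.
\end{Def}

For a single cylinder the requirement is void. If $\Ga(b_k)$ is minimal, every such $O$ is a neighborhood of it. Therefore the $\de$-good chains of \cite{GM} are $\de$-chains.

\section{Pseudo-orbits along a cylinder with split walls}\label{sec:pseudo}

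We work on one section. A \emph{crossing} is a continuum which meets both the bottom and the top. An open set is \emph{essential} when it meets every crossing. We use three standard facts.
\begin{itemize}
\item[(F1)] If $K$ is a continuum and $D$ is a component of $\hS\setminus K$, then $\hS\setminus D$ is connected.
\item[(F2)] If a continuum $L$ is not contained in an open set $D$, each point of $L\cap D$ lies in a subcontinuum of $L\cap\cl D$ which meets $\Fr D$.
\item[(F3)] A loop of degree one in $\hS$ meets every crossing.
\end{itemize}

\subsection{An exact criterion}

\begin{thm}\label{thm:criterion}
The following properties are equivalent.
\begin{itemize}
\item[(i)] Every wall is split.
\item[(ii)] If $Z$ is a wall and $U$ is a saturated open set such that $U\cap Z^-$ is essential, then $U$ meets $Z$.
\end{itemize}
\end{thm}

Property (ii) says that every essential open subset of $Z^-$ contains the initial point of a pseudo-orbit ending exactly on $Z$. The proof rests on the following lemma.

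\begin{lemma}\label{lem:barrier}
If {\rm(ii)} fails, there is a lower domain $D$ with the following property: for every wall $Y\subset\Fr D$, each continuum in $P(Y)$ which meets $Y$ is disjoint from $D$.
\end{lemma}

\begin{proof}
Let $U$ be saturated, with $U\cap Z^-$ essential and $U\cap Z=\emptyset$. The set $K=\hS\setminus(U\cap Z^-)$ is compact and invariant. Let $K_0$ be its component containing the connected set $\hS\setminus Z^-$. It contains the top, so it is invariant. It misses the bottom, since $K$ contains no crossing. Let $D$ be the component of $\hS\setminus K_0$ containing the bottom. Then $D$ is invariant and contained in $Z^-$, and it is a lower domain by (F1).

We have $\Fr D\subset K_0\cap(Z^-\cup Z)$, and this set misses $U$. Thus for any wall $Y\subset\Fr D$ the saturated set $U$ misses $P(Y)$, so that $P(Y)\subset K$. A continuum in $P(Y)$ which meets $Y$ is therefore contained in $K_0$, and misses $D$.
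\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If (ii) fails, Lemma~\ref{lem:barrier} shows that the wall $Y=\Fr D$ is not split.

Conversely, assume that $Z$ is not split. The open set $U=\hS\setminus P(Z)$ is saturated and misses $Z$. By (F2), any crossing contains a continuum $L\subset Z^-\cup Z$ joining the bottom to $Z$. As $Z$ is not split, $L\not\subset P(Z)$, so $L$ meets $U\cap Z^-$. Hence $U\cap Z^-$ is essential and (ii) fails.
\end{proof}

\subsection{Irrational walls}
The next argument is of a kind which goes back to Cartwright and Littlewood \cite{CL}.

\begin{lemma}\label{lem:irr}
Let $Z$ be an irrational wall. An invariant open set $O\subset Z^-$ which contains a ray contains a loop of degree one.
\end{lemma}

\begin{proof}
Let $O_0$ be the component of $O$ containing the ray. By area preservation, $\ph^q(O_0)=O_0$ for some $q\geq1$. Pass to the universal cover $\R\times[0,1]$ of the prime end compactification, with deck translation $T$ and a lift $F$ of $\ph$. Let $\widetilde O$ be a component of the preimage of $O_0$. It contains a lifted ray, which lands at some $e\in\R\times\{1\}\simeq\R$, and it is preserved by $G=T^{-p}F^q$ for some $p\in\Z$.

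The rotation number of $G$ on $\R\times\{1\}$ is nonzero. So two of the points $G^j(e)$, say $e_1$ and $e_2$, satisfy $e_2>e_1+1$. They are joined by a path which lies in $\widetilde O$ apart from its ends. Since $e_1<e_1+1<e_2<e_2+1$, this path meets its translate by $T$. Thus $T\widetilde O=\widetilde O$. A path in $\widetilde O$ from a point $x$ to $Tx$ projects to the required loop.
\end{proof}

\subsection{Tilt maps with rational circles}
Here $\ph$ is a tilt map. Up to a reflection, it tilts to the right. Let $F$ be a lift of $\ph$ to $\R\times[\hat a,\hat b]$, let $T$ be the deck translation and $\pi$ the first projection. By Proposition~\ref{prop:birkhoff} in the appendix, a wall $\Ga$ is the graph of a continuous function $\ell$. Let $g(\theta)=\pi F(\theta,\ell(\theta))$, an increasing homeomorphism of $\R$. For twist maps, the following lemma is familiar from Aubry--Mather theory.

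\begin{lemma}\label{lem:eye}
Let $\ell'$ be a continuous function which equals $\ell$ somewhere, and such that $\{r<\ell'(\theta)\}$ and $\{r>\ell'(\theta)\}$ are invariant. Let $I\subset\R$ be a component of $\{\ell'<\ell\}$ (resp.\ of $\{\ell'>\ell\}$). Then there are $q\geq1$ and $p\in\Z$ such that $g^q(I)=I+p$, and $g^q(\theta)>\theta+p$ (resp.\ $g^q(\theta)<\theta+p$) on $I$.
\end{lemma}

\begin{proof}
The two cases are symmetric, and we treat the first one. The interval $I$ has length at most $1$. The set $E=\{\theta\in I,\ \ell'(\theta)<r<\ell(\theta)\}$ projects injectively onto a component of an invariant open set. By area preservation, $E$ is preserved by some $G=T^{-p}F^q$, and then $h=g^q-p$ preserves $I$. Iterating Corollary~\ref{cor:order} of the appendix gives $\pi G(x)<h(\pi x)$ on $E$.

Suppose that $h(\theta_0)\leq\theta_0$ for some $\theta_0\in I$. Then $G$ sends $E_0=E\cap\{\theta\leq\theta_0\}$ into $E_1=E\cap\{\theta<\theta_0\}$. The set $E_1\setminus G(E_0)$ is open and has zero area, so it is empty. Hence $E_1=G(E_0)$ is closed in $E$, which is false.
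\end{proof}

\begin{lemma}\label{lem:tilt}
Let $\Ga$ be a wall of a tilt map.
\begin{itemize}
\item[(i)] If $\Ga$ meets a wall $\Ga'$, the forward orbit of each point of $\Ga$ accumulates on $\Ga\cap\Ga'$.
\item[(ii)] Every invariant open set $O$ which meets $\Ga$ is essential.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The set $\Ga\cap\Ga'$ is compact and invariant. Any other point of $\Ga$ lies over an interval $I$ as in Lemma~\ref{lem:eye}, and the orbits of $g^q-p$ in $I$ converge to an end of $I$.

(ii) Let $x=(\theta_0,\ell(\theta_0))\in O$ and suppose that a crossing misses $O$. Let $K$ be the union of the top and of $\{r\geq\ell(\theta)\}\setminus O$, and let $K_0$ be its component containing the top. By (F2), $K_0$ meets $\Ga$. The component of $\hS\setminus K_0$ containing the bottom is invariant, and contains $\Ga^-$ and a neighborhood of $x$. By (F1) and Proposition~\ref{prop:birkhoff}, it is the strict subgraph of a continuous function $\ell'\geq\ell$. We have $\ell'(\theta_0)>\ell(\theta_0)$, and $\ell'=\ell$ somewhere because $K_0$ meets $\Ga$. Exchanging top and bottom, we also get $\ell''\leq\ell$, with $\ell''(\theta_0)<\ell(\theta_0)$ and $\ell''=\ell$ somewhere.

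Lemma~\ref{lem:eye} now gives $g^q(\theta_0)<\theta_0+p$ and $g^{q'}(\theta_0)>\theta_0+p'$, where both $p/q$ and $p'/q'$ equal the rotation number of $g$. Iterating, $g^{qq'}(\theta_0)-\theta_0$ is both smaller and larger than $pq'=p'q$, a contradiction.
\end{proof}

\subsection{From one guide to the next}
We return to an arbitrary map $\ph$.

\begin{prop}\label{prop:guides}
Assume that every wall is split. Let $U$ be a saturated open set which meets a guide $Z$.
\begin{itemize}
\item[(i)] If $Z'$ is a guide with $Z'\not<Z$, and $N$ is a neighborhood of $Z'$, then $U\cap N$ meets $Z\cup Z'$.
\item[(ii)] If $Z\subset\Sig$, then $U$ meets $\Ga(b)$.
\end{itemize}
\end{prop}

\begin{proof}
Assume first that $Z$ is irrational. We show that $U$ meets every wall $Z'\not<Z$. This gives (i), and also (ii) since $\Ga(b)\not<Z$ when $Z\subset\Sig$.

Take a segment in $U$ from a point of $Z^-$ to a point of $Z$, and stop it when it first meets $Z$. This is a ray, so by Lemma~\ref{lem:irr} the set $U\cap Z^-$ contains a loop $\gamma$ of degree one. Since $Z'\not\subset Z^-$, the set $\cl Z'^-\cup(\hS\setminus Z^-)$ is a crossing. By (F3), $\gamma$ meets $\cl Z'^-$. Either $\gamma$ meets $Z'$ and we are done, or $\gamma\subset Z'^-$. In the latter case $U\cap Z'^-$ is essential and Theorem~\ref{thm:criterion} applies.

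Assume now that $\ph$ is a tilt map, and let $x\in U\cap Z$. If $Y$ is a wall with $x\in Y^-$, then $U\cap Y^-$ is essential by Lemma~\ref{lem:tilt}(ii), so $U$ meets $Y$ by Theorem~\ref{thm:criterion}. This proves (ii), the case $x\in\Ga(b)$ being trivial. It also proves (i) when the graphs $Z$ and $Z'$ are disjoint, since $Z$ is then below $Z'$. If they meet, some iterate of $x$ lies in $U\cap N\cap Z$ by Lemma~\ref{lem:tilt}(i).
\end{proof}

\subsection{Reduction to irreducible walls}
A wall $Y$ is \emph{irreducible} when it is also the frontier of the component of $\hS\setminus Y$ containing the top. Circles are irreducible. A circle with arcs or discs attached to its lower side is not.

Let $L\subset P(Y)$ be a continuum meeting $Y$, and let $E$ be a component of $Y^-\setminus L$ which misses the bottom. We call $E$ a \emph{splitting lobe} for $Y$ in each of the following cases:
\begin{itemize}
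\item[(L1)] $E$ contains $V\cap Y^-$ for some neighborhood $V$ of a point of $Y$;
\item[(L2)] $Y$ is irrational and $E$ contains a ray.
\end{itemize}
For example, let $Y$ be a circle, and let $L$ be an arc with two distinct ends on $Y$, whose other points lie in $Y^-$ and are sent into $Y$ by a homoclinic map. By the Schoenflies theorem, $L$ cuts off a lobe of type (L1).

\begin{thm}\label{thm:lobes}
If every irreducible wall has a splitting lobe, then every wall is split.
\end{thm}

\begin{proof}
Otherwise, Theorem~\ref{thm:criterion} and Lemma~\ref{lem:barrier} provide a lower domain $D$. Let $V^+$ be the component of $\hS\setminus\cl D$ containing the top, and $D'$ the component of $\hS\setminus\cl V^+$ containing the bottom. Then $D'$ is a lower domain containing $D$, and
\[
\Fr D'\subset\Fr V^+\subset\Fr D\subset\cl D'.
\]
Since $\Fr V^+$ misses $D'$, we get $\Fr D'=\Fr V^+$. So $Y=\Fr D'$ is an irreducible wall contained in $\Fr D$, and $D\subset Y^-$.

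Let $E$ be a splitting lobe for $Y$, defined by a continuum $L$. By Lemma~\ref{lem:barrier}, $D\subset Y^-\setminus L$. As $D$ is connected and contains the bottom, it misses $E$. Case (L1) is then impossible, because $Y\subset\cl D$. In case (L2), the invariant open set $Y^-\setminus\cl D$ contains $E$, hence a loop of degree one by Lemma~\ref{lem:irr}. This loop misses the crossing $\cl D\cup(\hS\setminus Y^-)$, contrary to (F3).
\end{proof}

\section{Shadowing and proof of Theorem~\ref{thm:main}}\label{sec:shadow}

\subsection{The trace of an open set on a section}
Let $\Om\subset M$ be open and forward invariant. For a tame cylinder $\jC$, set
\[
\tau(\Om)=\{x\in\inte\hc\mid W^+(x)\cap\Om\neq\emptyset\}.
\]
By (T2) this set is open and forward invariant. Let $R(\Om)$ be its closure, and let $U(\Om)$ be the interior in $\hS$ of $R(\Om)\cap\hS$. We use primes for the same objects on a second cylinder. For an open set $N\subset M$, we set
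\[
\Om[N]=\bigcup_{t\geq0}\Phi^t(\Om\cap N),
\]
which is again open and forward invariant.

\begin{prop}\label{prop:shadow}
{\rm(i)} The set $U(\Om)$ is $\ph$-invariant, and $\psi(U(\Om))\subset U'(\Om)$ for every connecting map $\psi$ from $\hS$ to $\hS'$. In particular, $U(\Om)$ is saturated.

{\rm(ii)} For every open set $N\subset M$, one has $U(\Om)\cap N\subset U(\Om[N])$.
\end{prop}

\begin{proof}
Call $x$ recurrent when $\Phi^{t_j}x\to x$ for some $t_j\to+\infty$. By (T1), the recurrent points of $\tau(\Om)$ are dense in $R(\Om)$. For such a point and any $s\in\R$ we have $\Phi^sx=\lim\Phi^{t_j+s}x\in R(\Om)$. So $R(\Om)$ is invariant under the flow, and $U(\Om)$ is $\ph$-invariant.

We claim that, for $x\in R(\Om)$, $s\geq0$ and a closed ball $B'\subset B$, the restriction of $J_s^-(x,\cdot)$ to $B'$ is a uniform limit of continuous maps $B'\to\Om$. By continuity of $J_s^-$, we may assume that $x\in\tau(\Om)$ is recurrent. Choose a small disc $\Delta\subset\Om$ transverse to $W^+(\hc)$ at a point of $W^+(x)$. The maps $\ell_t$ given by (T3) take values in $\Om$. Since $\Phi^{t_j-s}x\to\Phi^{-s}x$, the maps $\Phi^s\circ\ell_{t_j-s}$ converge to $J_s^-(x,\cdot)$ uniformly on $B'$. This proves the claim. By the definition of $\rightsquigarrow$, it follows that
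\begin{equation}\label{eq:step}
x\in R(\Om)\ \text{ and }\ x\rightsquigarrow y\quad\Longrightarrow\quad y\in R'(\Om).
\end{equation}

Let $x\in U(\Om)\cap\Dom\psi$. As the section is transverse to the flow, all the points $\Phi^tx$ are interior to $R(\Om)$ in $\hc$. If $(\Phi^tx,\psi(x))=\lim(x_j,y_j)$ with $x_j\rightsquigarrow y_j$, then \eqref{eq:step} applies for large $j$ and gives $\psi(x)\in R'(\Om)$. The same holds if $\psi(x)=\Phi^tx$ inside a common tame cylinder, since $R(\Om)$ and $R'(\Om)$ then agree on $\inte\hc\cap\inte\hc'$. As $\psi$ is open, (i) follows.

For (ii), let $x\in\tau(\Om)\cap N$ be recurrent and let $\xi\in W^+(x)\cap\Om$. Then $\Phi^{t_j}\xi\to x$, so $\Phi^{t_j}\xi\in\Om\cap N$ for large $j$. Thus $\Phi^{t_j}x\in\tau(\Om[N])$, and $x\in R(\Om[N])$. By density $R(\Om)\cap N\subset R(\Om[N])$, which gives (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
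We start with $\Om=M$, for which $U(\Om)=\hS$ on each cylinder. To \emph{visit} an open set $N$ means to replace $\Om$ with $\Om[N]$. If $\Om$ is nonempty after finitely many visits, some orbit meets the visited sets in that order. We write $U_k$ for the current set $U(\Om)$ in $\hS_k$. It is always saturated, and after a visit to $N$ it contains the former set $U_k\cap N$, by Proposition~\ref{prop:shadow}.

\paraga\emph{Crossing one cylinder.} Assume that $U_k$ meets a guide $Z_0\subset\Sig_k$. Let $Z_1,\dots,Z_m\subset\Sig_k$ be guides such that
\begin{equation}\label{eq:order}
Z_j\not<Z_i\qquad\text{for }0\leq i<j\leq m.
\end{equation}
Visit successively the $\de/2$-neighborhoods of $Z_1,\dots,Z_m$ in $M$. By Proposition~\ref{prop:guides}(i) and induction, after the $j$-th visit $U_k$ meets one of $Z_0,\dots,Z_j$. By Proposition~\ref{prop:guides}(ii), after the last visit $U_k$ meets $\Ga(b_k)$.

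Any family of guides is totally bounded for the Hausdorff distance associated with $d$, so it contains a finite $\de/2$-net. An orbit which passes $\de/2$-close to each member of the net passes $\de$-close to each member of the family. Since $<$ is a strict partial order, we can number the net so that \eqref{eq:order} holds for $i\geq1$.

\paraga\emph{The first cylinder.} Visit the $\de$-neighborhood of $\Ga(a_1)$. Then $U_1$ contains a horizontal circle just below $\Ga(a_1)$. By Theorem~\ref{thm:criterion}, it meets every wall contained in $\Sig_1$, including $\Ga(b_1)$. If $\Sig_1$ contains guides, apply Step~1 to a net of all of them, with $Z_0=Z_1$. In either case $U_1$ ends up meeting $\Ga(b_1)$.

\paraga\emph{The next cylinder.} Assume that $U_k$ meets $\Ga(b_k)$, with $k<k_*$. By Definition~\ref{def:chain} and Proposition~\ref{prop:shadow}(i), $U_{k+1}$ meets a guide $Z_0\subset\Sig_{k+1}$ all of whose points are at path distance less than some $\de'<\de$ from $\Ga(a_{k+1})$.

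Let $Z\subset\Sig_{k+1}$ be a guide with $Z<Z_0$. Then $\Ga(a_{k+1})\subset\cl Z^-$ while $Z_0$ misses $\cl Z^-$. So every path from $Z_0$ to $\Ga(a_{k+1})$ meets $Z$, and each point of $Z_0$ is $\de'$-close to $Z$. One visit to the $(\de-\de')$-neighborhood of $Z_0$ thus accounts for all these guides, and afterwards $U_{k+1}$ still meets $Z_0$. Now apply Step~1 to a net of the guides $Z\subset\Sig_{k+1}$ with $Z\not<Z_0$. Then $U_{k+1}$ meets $\Ga(b_{k+1})$.

\paraga\emph{Conclusion.} By induction, $U_{k_*}$ meets $\Ga(b_{k_*})$. After a last visit to the $\de$-neighborhood of this circle, $U_{k_*}$ is still nonempty. Hence so is $\Om$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:tilt}]
By (a) and Proposition~\ref{prop:birkhoff}, the walls are the essential invariant circles in the interiors of the $\hS_k$. They are all guides, and they are split by (c). Each essential invariant torus of $\jC_k$ contains such a circle lying in $\Sig_k$, so Theorem~\ref{thm:main} gives a $\de$-admissible orbit.
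\end{proof}

\section{A cylinder without diffusion: proof of Theorem~\ref{thm:example}}\label{sec:example}

We first build a return map with an invariant separating set which contains no essential circle. We use the Anosov--Katok method \cite{AK}, in the spirit of Handel's example \cite{Ha}; see also \cite{JK}.

\paraga\emph{The return map.} Let $R_\alpha(\theta,r)=(\theta+\alpha,r)$ on $\A=\T\times\R$. Starting from $\eps_1=1/2$, $\alpha_1=0$ and $h_0={\rm Id}$, we choose inductively numbers $\eps_j\downarrow0$, rationals $\alpha_j=p_j/q_j$, and smooth symplectic maps $k_j$ supported in $\{|r|<\eps_j\}$ and commuting with $R_{1/q_j}$. We set
\[
h_j=h_{j-1}\circ k_j,\qquad\ph_j=h_jR_{\alpha_{j+1}}h_j^{-1},\qquad Q_j=h_j(\{|r|\leq\eps_{j+1}\}).
\]

The map $k_j$ is a composition of two maps, with the required support and symmetry. The first is a Hamiltonian map sending $\{r=0\}$ vertically onto the graph of $\eta\sin(2\pi q_j\theta)$, with $\eta>0$ small. The second is a shear $(\theta,r)\mapsto(\theta+f(r),r)$. A lift of $h_{j-1}$ moves points by a bounded amount. So if $f(\eta)-f(-\eta)$ is large and $\eps_{j+1}$ is small, a lift $\tilde h_j$ satisfies
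\[
\pi\tilde h_j\big(\tfrac1{4q_j},r\big)-\pi\tilde h_j\big(\tfrac3{4q_j},r'\big)>j\qquad\text{for }|r|,|r'|\leq\eps_{j+1}.
\]
Consequently, along the lift of any loop of degree one in $Q_j$, the coordinate $\theta$ drops somewhere by more than $j$. The drops along a fixed loop of degree one are bounded. Hence the decreasing intersection $Q=\bigcap Q_j$ contains no essential circle.

Since $h_jR_{\alpha_j}h_j^{-1}=\ph_{j-1}$, we can choose $\alpha_{j+1}\neq\alpha_j$ so close to $\alpha_j$ that $\alpha=\lim\alpha_j$ is irrational and $\ph_j$ converges in $C^\infty$ to a symplectic diffeomorphism $\ph$, arbitrarily $C^1$-close to the identity. On $\{r\neq0\}$ the sequence $h_j$ is locally eventually constant. Its limit is a symplectic diffeomorphism $h:\{r\neq0\}\to\A\setminus Q$, equal to the identity for $|r|\geq1/2$, with $\ph h=hR_\alpha$. Thus $Q$ is invariant and separates $\{r<-1/2\}$ from $\{r>1/2\}$.

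The circles $\Ga_c=h(\T\times\{c\})$, $c\neq0$, are minimal. Any essential invariant circle meets $\A\setminus Q$, so it contains some $\Ga_c$ and equals it. Therefore (b) holds on $\Sig=\T\times[-1,1]$ and on $\hS=\T\times[-2,2]$.

\paraga\emph{The homoclinic map.} Take a locally finite family of smooth functions $g_j\geq0$ with compact supports in $\{0<|r|<3\}$, whose sum is positive on that set. Define $G_j$ by $G_j\circ h=g_j(r)\cos2\pi\theta$ and $G_j=0$ on $Q$. For $c_j>0$ small enough, $G=\sum c_jG_j$ converges in $C^\infty$, and $dG=0$ on $Q$.

Let $\psi$ be the time-one map of $G$. In the coordinates given by $h$, it preserves the lines $\theta=\pm1/4$, and moves their points with $0<|r|<3$ in opposite directions. So for $0<|c|<2$ the circle $\psi^{-1}(\Ga_c)$ has points on both sides of $\Ga_c$, and therefore contains a splitting arc in $\inte\hS$. This gives (c) for the restriction of $\psi$ to $\inte\hS\cap\psi^{-1}(\inte\hS)$. Condition (d) holds if the $c_j$ are small enough, since $\psi$ is then close to the identity.

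\paraga\emph{The Hamiltonian.} The map $R_\alpha^{-1}\ph$ is $C^1$-close to the identity and supported in $\{|r|\leq1/2\}$. Scaling its generating function gives a Hamiltonian isotopy supported in the same annulus. Hence $\ph$ is the time-one map of a smooth $1$-periodic Hamiltonian $K(t,z)$, $z=(\theta,r)$, which vanishes for $t\in[1/2,1]$ and is independent of $\theta$ for $|r|\geq1/2$.

Let $L(t,w)$, $w\in\A$, be a compactly supported $1$-periodic perturbation of a pendulum, unperturbed near its saddle $O$, with a transverse homoclinic solution $w_0(t)$. Let $\beta(t)$ be $1$-periodic with integral $1$, supported modulo $1$ in a compact interval $I\subset\,]1/2,1[$. Choose a smooth compactly supported function $\chi$ on $\T\times\A$ such that:
\begin{itemize}
\item $\chi=1$ near the points $(t,w_0(t))$ with $t\in I$;
\item $\chi=0$ near $\T\times\{O\}$ and near the points $(t,w_0(t))$ with $t\in I+j$, $j\in\Z\setminus\{0\}$.
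\end{itemize}
On $\A^3$, with coordinates $(t,r_0,z,w)$, set
\[
H=r_0+K(t,z)+L(t,w)+\beta(t)\chi(t,w)G(z).
\]
The level $H=0$ is regular, is parametrized by $(t,z,w)$, and has a complete flow. Near $w=O$ the equations for $z$ and $w$ are uncoupled. As $\ph$ is close to the identity, $\jC=\{w=O,\ |r|\leq1\}$ is a normally hyperbolic cylinder, with continuation $\{w=O,\ |r|\leq2\}$, section $\{t=0\}$ and return map $\ph$.

Near the closure of the homoclinic solution, $\beta\chi$ does not depend on $w$. There, $w$ follows the flow of $L$ and the equation for $z$ does not involve $w$. Along $w_0$, the variable $z$ follows the flow of $K$, except that $\psi$ is applied once, during $I$. So $W^-(x)$ meets $W^+(\psi(x))$. At the intersection point, the leaves are products of a point $z$ with the separatrices of $L$, so each leaf is transverse to the opposite invariant manifold of the cylinder. Hence $\psi$ is a homoclinic map, also in the sense of \cite{GM}.

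\paraga\emph{The obstruction.} Let $Q^t$ be the image of $Q$ under the flow of $K$ from time $0$ to time $t$. When $\beta(t)\neq0$ we have $K=0$ and $Q^t=Q$, and $dG=0$ on $Q$. So $\{z\in Q^t\}$ is invariant under the flow of $H$. It separates $\{r<-1/2\}$ from $\{r>1/2\}$, and these two sets contain the $\de$-neighborhoods of the two boundary tori of $\jC$. \qed

\appendix
\section{Birkhoff's theorem for tilt maps}\label{app:tilt}

Angles are measured counterclockwise from the upward vertical. Let $\ph$ be a $C^1$ diffeomorphism of $\hS$ isotopic to the identity. It \emph{tilts to the right} when the tangent angle is negative along the image of each upward vertical. Here the angle is determined continuously, with its value at the bottom in $]-\pi/2,\pi/2[$. Tilt to the left is the mirror notion. We assume that $\ph$ is area-preserving and tilts to the right, and we fix a lift $F$.

The next result is Birkhoff's theorem; see \cite{Ma84} for tilt maps. The version recalled in \cite{GM} assumes that the domain is the interior of its closure. We cannot make that assumption, so we include a proof.

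\begin{prop}\label{prop:birkhoff}
Let $D$ be a connected invariant open set containing the bottom, whose complement is connected and contains the top. Then $D=\{r<\ell(\theta)\}$ for a continuous function $\ell$. The analogous statement holds with top and bottom exchanged.
\end{prop}

We begin with a comparison between chords and tangents, which is essentially due to Florio \cite{Fl}.

\begin{lemma}\label{lem:chord}
Let $c:[0,1]\to\R^2$ be a $C^1$ embedding. For $s\leq s'$, let $\omega(s,s')$ be a continuous determination of the angle of $c(s')-c(s)$, or of $c'(s)$ if $s=s'$. If $\omega(s,s)<0$ for all $s$, then $\omega<0$ everywhere.
\end{lemma}

\begin{proof}
By restriction to subarcs, it suffices to prove that $\omega(0,\cdot)<0$. Suppose that this function has a first zero $s_*>0$. Identify the plane with $\mathbb C$ so that $c(0)=0$ and angles are arguments. The curve $\gamma(s)=\log|c(s)|+i\omega(0,s)$, $0<s\leq s_*$, is injective, and $\gamma'=c'/c$. Let $\hat\omega$ be its chord angle, determined by $\hat\omega(s,s)=\omega(s,s)-\omega(0,s)$. This value tends to $0$ with $s$.

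Let $s_0\leq s_*$ be the last time at which $|c|=\eps$. For $\eps$ small, $s_0<s_*$ and $|\hat\omega(s_0,s_0)|<\pi/2$. Since ${\rm Re}\,\gamma(s)>{\rm Re}\,\gamma(s_0)$ for $s>s_0$, we get $|\hat\omega(s_0,s_*)|<\pi/2$. Since ${\rm Im}\,\gamma$ is maximal at $s_*$, we have $\sin\hat\omega(s,s_*)\geq0$ on $[s_0,s_*]$. By continuity $\hat\omega(s,s_*)\in[0,\pi]$ on this interval. Hence $\omega(s_*,s_*)=\hat\omega(s_*,s_*)\geq0$, a contradiction.
\end{proof}

Fix an isotopy $F_t$ of the strip from the identity to $F$. For $x\neq z$, let $\Lambda(x,z)=\Lambda(z,x)$ be the increment of the angle of $F_t(z)-F_t(x)$ along the isotopy. If $x$ is on the bottom, an angle in $[-\pi/2,\pi/2]$ stays in this interval. For an upward vertical $v$, it follows that $\Lambda(v(s),v(s'))$ is the chord angle of $F\circ v$, since the two agree for $s=0$. By Lemma~\ref{lem:chord},
\begin{equation}\label{eq:vert}
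\Lambda(x,z)<0\quad\text{whenever $x$ and $z$ are on the same vertical.}
\end{equation}
From now on we use the tilt only through \eqref{eq:vert}. This property is unchanged by a half-turn of the strip, so top and bottom play symmetric roles.

For any determination $\Th$ of the angle of $z-x$ and any $k\in\Z$, we have
\begin{equation}\label{eq:mono}
\Th\leq k\pi\quad\Longrightarrow\quad\Th+\Lambda(x,z)<k\pi.
\end{equation}
Indeed, $\widehat F(x,z,\Th)=(Fx,Fz,\Th+\Lambda(x,z))$ is a homeomorphism of the space of such triples. The set $\{\Th\geq k\pi\}$ is connected, since a pair can be shrunk, translated and then rotated. Its preimage under $\widehat F$ misses $\{\Th=k\pi\}$ by \eqref{eq:vert}, and contains triples with large $\Th$. So this preimage lies in $\{\Th>k\pi\}$, which is \eqref{eq:mono}.

\begin{proof}[Proof of Proposition~\ref{prop:birkhoff}]
Capping both boundary circles with discs turns $D$ into a domain of the sphere with connected complement, hence into a disc. So the preimage $\widetilde D$ of $D$ in the strip is connected and simply connected. For $x\in\widetilde D$ and $z\notin\widetilde D$, let $\Th(x,z)$ be the continuous determination of the angle of $z-x$ which lies in $]-\pi/2,\pi/2[$ when $x$ is on the bottom. Then
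\[
\Th(Fx,Fz)=\Th(x,z)+\Lambda(x,z),
\]
since this holds for $x$ on the bottom. Moreover $|\Th(x,z)|\to\pi/2$ as $z\to\infty$, locally uniformly in $x$.

The set of $x\in\widetilde D$ such that $\Th(x,z)<\pi$ for all $z\notin\widetilde D$ is therefore open. It is the preimage of a nonempty open set $N\subset D$. Let $\overline N$ be the closure of $N$ in $D$. By \eqref{eq:mono}, $\ph(\overline N)\subset N$. The open set $N\setminus\ph(\overline N)$ has zero area, so it is empty. Thus $N=\ph(\overline N)$ is closed in $D$, and $N=D$. This proves that $\Th<\pi$. The same argument with $\ph^{-1}$ gives $\Th>-\pi$.

Hence no point outside $D$ lies vertically below a point of $D$. So $D=\{r<\ell(\theta)\}$ with $\ell$ lower semicontinuous. If $\ell$ is discontinuous at $\theta$, there are points $x_j\in\widetilde D$ converging to a point vertically above $z=(\theta,\ell(\theta))$. Along a subsequence, $\Th(x_j,z)$ tends to $-\pi$ or to $\pi$. By \eqref{eq:mono}, in the first case $\Th(Fx_j,Fz)$ has a limit less than $-\pi$, and in the second $\Th(F^{-1}x_j,F^{-1}z)$ has a limit greater than $\pi$. Both are impossible.
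\end{proof}

\begin{cor}\label{cor:order}
Let the graph of $\ell$ be a wall, and let $g(\theta)$ be the first coordinate of $F(\theta,\ell(\theta))$. The first coordinate of $F(\theta,r)$ is less than $g(\theta)$ if $r<\ell(\theta)$, and greater than $g(\theta)$ if $r>\ell(\theta)$.
\end{cor}

\begin{proof}
Let $x=(\theta,r)$ lie below $z=(\theta,\ell(\theta))$. In the notation above, $\Th(x,z)=0$. So $\Th(Fx,Fz)\in\,]-\pi,0[$ by \eqref{eq:vert}, which means that $Fz$ lies to the right of $Fx$. The other case follows by a half-turn.
\end{proof}

\end{document}
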